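\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of the Berndt--Sanmart\'in-L\'opez theorem]{CPC submanifolds in symmetric spaces: a short proof of the theorem of Berndt and Sanmart\'in-L\'opez}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berndt and Sanmart\'in-L\'opez determined which members of a natural family of solvable orbits in a symmetric space of non-compact type have the same principal curvatures in all normal directions. We give a short proof of their theorem, including its statement on cohomogeneity one actions. Principal curvatures are computed on three root spaces only, and the classification follows from an elementary lemma on operators of constant rank. The proof also shows that these orbits have the property as soon as their shape operators have constant rank.
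\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a singular orbit of a proper isometric action of cohomogeneity one. The acting group is transitive on the unit normal bundle of $P$, so all unit normal vectors have the same principal curvatures with the same multiplicities. A submanifold with the latter property is called a \emph{CPC submanifold}.

A homogeneous CPC submanifold need not be such an orbit, nor need it be totally geodesic. An example in the Cayley hyperbolic plane is due to D\'iaz-Ramos and Dom\'inguez-V\'azquez \cite{DD13}. Berndt and Sanmart\'in-L\'opez \cite{BS} found many more in higher rank, by deciding which orbits in a certain family are CPC; see also the survey \cite{DDS}. Their proof is the only one we know of. It computes the shape operators along strings generated by two roots, a notion developed further in \cite{S24}. Our aim is to prove their theorem without these computations.

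Let $M=G/K$ be an irreducible Riemannian symmetric space of non-compact type, with $G=I^o(M)$ and $K$ the stabilizer of $o\in M$. Fix an Iwasawa decomposition $\g g=\g k\oplus\g a\oplus\g n$, with restricted roots $\Delta$, root spaces $\g g_\lambda$ and simple roots $\Pi$. Put $\Pi'=\{\alpha\in\Pi:2\alpha\notin\Delta\}$ and let $\g k_0$ be the centralizer of $\g a$ in $\g k$. The symbol $\ominus$ stands for orthogonal complement.

\begin{MainTheorem}
Suppose that $V\subseteq\bigoplus_{\alpha\in\Pi'}\g g_\alpha$ is a subspace for which $\g s=\g a\oplus(\g n\ominus V)$ is a subalgebra, and let $P=S\cdot o$ be the orbit of the corresponding connected closed subgroup $S$ of $AN$. Then $P$ is CPC precisely in the following cases.
\begin{itemize}
\item[\rm(I)] $V\subseteq\g g_\alpha$ for some $\alpha\in\Pi'$.
\item[\rm(II)] $V=V_\alpha\oplus V_\beta$ with $V_\alpha\subseteq\g g_\alpha$ and $V_\beta\subseteq\g g_\beta$, where $\alpha,\beta\in\Pi'$ are distinct, non-orthogonal and of equal length, and either
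\begin{itemize}
\item[\rm(i)] $V=\g g_\alpha\oplus\g g_\beta$, or
\item[\rm(ii)] $V\neq\g g_\alpha\oplus\g g_\beta$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $\dim V_\alpha=\dim V_\beta=1$;
\item[\rm(b)] $\dim V_\alpha=\dim V_\beta=2$, and for some $Z\in\g k_0$ the map $\ad(Z)$ is zero on $[V_\alpha,V_\beta]$ and a complex structure on both $V_\alpha$ and $V_\beta$;
\item[\rm(c)] $\dim V_\alpha=\dim V_\beta=4$, and for some subset $\g l\subseteq\g k_0$ the maps in $\ad(\g l)$ are zero on $[V_\alpha,V_\beta]$ and define a quaternionic structure on both $V_\alpha$ and $V_\beta$.
\end{itemize}
\end{itemize}
\end{itemize}
Furthermore, $P$ is a singular orbit of a cohomogeneity one action precisely in case {\rm(I)} with $\dim V\geq2$ and in case {\rm(II)(i)}.
\end{MainTheorem}

Three observations shorten the proof. First, away from the root spaces of $\alpha$, $\beta$ and $\alpha+\beta$, the shape operators in case (II)(ii) agree with those in case (II)(i), where a group acts transitively on the unit normal vectors. This replaces the list of strings and the matrix computations in \cite[Section~4]{BS}. Second, if the shape operators have constant rank, then the second fundamental form vanishes on the kernel of each of them. A few brackets then give all the restrictions on $V$, with no separate treatment of $B_2$ or $G_2$ and no table of multiplicities. Third, in case (II)(ii) the shape operator commutes with the Jacobi operator for one normal vector but not for another. This excludes cohomogeneity one actions without any study of the normalizer of $P$.

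Several ingredients come from \cite{BS} and are proved again here: the splitting of $V$, the formula for the shape operator, the dimension criterion \eqref{dim}, and the idea of obtaining the structures in (b) and (c) from $[\g g_{-\alpha-\beta},\g g_{\alpha+\beta}]$. Ranks of shape operators are also compared there, in type $A_2$ \cite[Proposition~3.4]{BS}. The actions in Proposition~\ref{transitive} are known from the work of Berndt and Tamaru \cite{BT04,BT13}, and the splitting of the shape operator used in Section~\ref{extension} is an instance of a result of Dom\'inguez-V\'azquez \cite[Theorem~2.1]{D15}. Lemma~\ref{kernel} is a classical argument of Flanders \cite{F62}; its conclusion is familiar for focal submanifolds of isoparametric hypersurfaces in spheres \cite{OT75}. Beyond textbook facts on symmetric spaces and root systems, the only result we use without proof is Hurwitz's theorem on compositions of quadratic forms.

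Section~\ref{preliminaries} fixes notation and describes the shape operator. Section~\ref{construction} treats the three root spaces attached to case (II), and Section~\ref{extension} shows that the listed orbits are CPC. The converse is proved in Section~\ref{classification}, and the assertion on cohomogeneity one actions is completed in Section~\ref{description}.

\section{Preliminaries}\label{preliminaries}

We refer to \cite{K} for structure theory. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition, $\theta$ the Cartan involution and $B$ the Killing form. We give $\g g$ the inner product $\langle X,Y\rangle=-cB(X,\theta Y)$ that induces the metric on $T_oM=\g p$. The theorem is unaffected by scaling, so $c>0$ is at our disposal. The adjoint of $\ad(X)$ is $-\ad(\theta X)$. The root spaces and $\g g_0=\g k_0\oplus\g a$ are mutually orthogonal, and $H_\lambda\in\g a$ denotes the vector dual to $\lambda\in\g a^*$. Put
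\[
\hat X=X-\theta X\in\g p\qquad(X\in\g g).
\]
The map $X\mapsto\hat X$ vanishes on $\g k$ and is a homothety from $\g n$ onto $\g p\ominus\g a$. It commutes with $\ad(Z)$ for $Z\in\g k$ and with $\ad(\nu)^2$ for $\nu\in\g p$.

Two distinct simple roots are \emph{adjacent} if they are not orthogonal, in which case their inner product is negative. The resulting graph is a tree, and the sum of the vertices of a path is a root. A difference of two simple roots is never a root. If $\alpha,\beta$ are adjacent and $|\alpha|\geq|\beta|$, the reflection $s_\alpha$ sends $\beta$ to $\alpha+\beta$.

\begin{lemma}\label{brackets}
Let $\lambda,\mu\in\Delta$ and $x\in\g g_\lambda$.
\begin{enumerate}[\rm(i)]
\item If $u\in\g g_\lambda$, then $[\theta x,u]\in\langle x,u\rangle H_\lambda+\g k_0$ and $[\theta x,u]+[\theta u,x]=2\langle x,u\rangle H_\lambda$.
\item If $u\in\g g_\mu$, then $[\theta x,[x,u]]=[x,[\theta x,u]]+\langle\lambda,\mu\rangle|x|^2u$, and hence
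\begin{equation}\label{norm}
|[x,u]|^2=|[\theta x,u]|^2-\langle\lambda,\mu\rangle|x|^2|u|^2.
\end{equation}
\item If $2\lambda\notin\Delta$ and $u,v\in\g g_\lambda$, then
$[[\theta x,u],v]=|\lambda|^2\bigl(\langle x,u\rangle v+\langle x,v\rangle u-\langle u,v\rangle x\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\langle[\theta x,u],H\rangle=\lambda(H)\langle x,u\rangle$ for $H\in\g a$ and $\theta[\theta x,u]=-[\theta u,x]$. In particular $[\theta x,x]=|x|^2H_\lambda$, so the Jacobi identity gives (ii). Both sides of (iii) are symmetric in $u,v$ because $\g g_\lambda$ is abelian, so we may take $u=v$. Then (iii) follows from (i) and $[[\theta u,x],u]=[[\theta u,u],x]=|\lambda|^2|u|^2x$.
\end{proof}

Let $V$, $\g s$ and $P$ be as in the Main Theorem and put $\g t=\g n\ominus V$. The self-adjoint maps in $\ad(\g a)$ preserve $\g t=\g s\cap\g n$, and therefore also $V$. Thus
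\[
V=\bigoplus_{\alpha\in\psi}V_\alpha,\qquad V_\alpha=V\cap\g g_\alpha,\qquad\psi=\{\alpha\in\Pi':V_\alpha\neq0\}.
\]
We write $T_\alpha=\g g_\alpha\ominus V_\alpha$. By homogeneity it is enough to study $P$ at $o$, where its tangent space is $\g a\oplus\hat{\g t}$ and its normal space is $\hat V$. For $\xi\in V$ define a self-adjoint operator
\[
L_\xi\colon\g t\to\g t,\qquad L_\xi u=\text{the orthogonal projection of }[\hat\xi,u]\text{ onto }\g t.
\]
Since $[\hat x,\g g_\alpha]\subseteq\g g_0$ for $x\in V_\alpha$, we have
\begin{equation}\label{self}
L_xT_\alpha=0\qquad(x\in V_\alpha).
\end{equation}

\begin{lemma}\label{shape}
The shape operator $\Ss_{\hat\xi}$ of $P$ vanishes on $\g a$, and $\Ss_{\hat\xi}\hat u=\widehat{L_\xi u}$ for $u\in\g t$. Hence $P$ is CPC if and only if the spectrum of $L_\xi$, with multiplicities, depends only on $|\xi|$.
\end{lemma}

\begin{proof}
The Killing field of $Y=Y_{\g k}+Y_{\g p}\in\g s$ is tangent to $P$. At $o$ it has value $Y_{\g p}=\hat Y/2$ and covariant derivative $v\mapsto[Y_{\g k},v]$. So for $v\in T_oP$,
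\[
\langle\Ss_{\hat\xi}Y_{\g p},v\rangle=\langle[Y_{\g k},v],\hat\xi\rangle=\langle[\hat\xi,Y_{\g k}],v\rangle=\langle[\hat\xi,Y]_{\g p},v\rangle.
\]
This is zero if $Y\in\g a$. If $Y=u\in\g t$, then $[\hat\xi,u]\in\g k_0\oplus\g n$, by Lemma~\ref{brackets}(i) and because the roots in $\psi$ are simple. Its $\g k_0$-component has no $\g p$-part, and the $\g p$-part of its $V$-component is normal to $P$. The formula follows.
\end{proof}

\section{Construction of CPC submanifolds}\label{construction}

In this section $\alpha,\beta\in\Pi'$ are adjacent and of equal length, and $\delta=\alpha+\beta$. The roots in their span are $\pm\alpha,\pm\beta,\pm\delta$. Whenever we deal with such a pair, we choose $c$ so that these roots have squared length $2$.

\begin{lemma}\label{swap}
Let $\lambda,\mu\in\{\pm\alpha,\pm\beta,\pm\delta\}$ with $\langle\lambda,\mu\rangle=-1$, and let $x\in\g g_\lambda$ be a unit vector. Then $\ad(\hat x)$ is an isometric involution of $\g g_\mu\oplus\g g_{\lambda+\mu}$ which interchanges the summands. On $\g g_\mu$ it agrees with $\ad(x)$.
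\end{lemma}

\begin{proof}
As $\g g_{\mu-\lambda}=\g g_{\mu+2\lambda}=0$, the self-adjoint map $\ad(\hat x)$ equals $\ad(x)$ on $\g g_\mu$ and $-\ad(\theta x)$ on $\g g_{\lambda+\mu}$. Its square is the identity on both by Lemma~\ref{brackets}(ii).
\end{proof}

In particular, $\g g_\alpha,\g g_\beta,\g g_\delta$ have the same dimension $m$, and $|[x,y]|=|x||y|$ for $x\in\g g_\alpha$ and $y\in\g g_\beta$. Now suppose that $\psi=\{\alpha,\beta\}$ and put
\[
W=[V_\alpha,V_\beta],\qquad E=\g g_\delta\ominus W.
\]
We will work with the condition
\begin{equation}\label{dim}
\dim V_\alpha=\dim V_\beta=\dim W.
\end{equation}
If it holds, Lemma~\ref{swap} shows that non-zero vectors $x\in V_\alpha$ and $y\in V_\beta$ give bijections
\begin{equation}\label{arrows}
\ad(\hat x)\colon\ V_\beta\leftrightarrow W,\ \ T_\beta\leftrightarrow E,\qquad\quad
\ad(\hat y)\colon\ V_\alpha\leftrightarrow W,\ \ T_\alpha\leftrightarrow E.
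\end{equation}

\begin{proposition}\label{ranktwo}
Assume \eqref{dim} and let $0\neq\xi\in V$. Then $L_\xi^2=|\xi|^2\id$ on $E$. The space $T_\alpha\oplus T_\beta\oplus\g g_\delta$ is $L_\xi$-invariant, and the non-zero eigenvalues of $L_\xi$ on it are $\pm|\xi|$, each with multiplicity $\dim E$.
\end{proposition}

\begin{proof}
Write $\xi=x+y$ with $x\in V_\alpha$ and $y\in V_\beta$. By \eqref{self} and \eqref{arrows}, $L_\xi$ kills $W$, maps $T_\alpha\oplus T_\beta$ into $E$, and maps $E$ into $T_\alpha\oplus T_\beta$. For $e\in E$ we also get $L_xL_ye=L_yL_xe=0$, so $L_\xi^2e=(|x|^2+|y|^2)e$. Thus $|\xi|e\pm L_\xi e$ lies in the eigenspace of $\pm|\xi|$, and these vectors span $E\oplus L_\xi E$. Being self-adjoint, $L_\xi$ vanishes on $(T_\alpha\oplus T_\beta)\ominus L_\xi E$.
\end{proof}

\begin{proposition}\label{algebra}
Condition \eqref{dim} holds if and only if $V$ is as in {\rm(II)(i)} or {\rm(II)(ii)}.
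\end{proposition}

\begin{proof}
If $V=\g g_\alpha\oplus\g g_\beta$, then \eqref{dim} holds by Lemma~\ref{swap}. So let $V\neq\g g_\alpha\oplus\g g_\beta$. Note that an element $Z\in\g k_0$ with $[Z,W]=0$ satisfies
\begin{equation}\label{derivation}
[x,[Z,y]]=-[[Z,x],y]\qquad(x\in V_\alpha,\ y\in V_\beta).
\end{equation}

Assume (a), (b) or (c), and fix $0\neq y_0\in V_\beta$. The subspace $\{y\in V_\beta:[V_\alpha,y]\subseteq[V_\alpha,y_0]\}$ contains $y_0$. In cases (b) and (c) it is invariant under the complex or quaternionic structure, by \eqref{derivation}. So in each case it is all of $V_\beta$. Hence $W=[V_\alpha,y_0]$, which gives \eqref{dim}.

Conversely, assume \eqref{dim} and put $d=\dim W<m$. Hurwitz's theorem \cite{H98} says that a bilinear map $f\colon\R^n\times\R^n\to\R^n$ with $|f(x,y)|=|x||y|$ and $n\geq1$ exists only for $n\in\{1,2,4,8\}$. Applying it to the brackets $\g g_\alpha\times\g g_\beta\to\g g_\delta$ and $V_\alpha\times V_\beta\to W$, we get $d\in\{1,2,4\}$. If $d=1$ we are in case (a).

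Otherwise, choose an orthonormal basis $x_1,\dots,x_d$ of $V_\alpha$ and a unit vector $t\in T_\beta$. The vectors $e_i=[x_i,t]$ are orthonormal and lie in $E$. Let $\rho_i$ be the restriction of $\ad(\hat e_i)$ to $\g g_{-\beta}\oplus\g g_\alpha$. By Lemma~\ref{swap} for $(\lambda,\mu)=(\delta,-\beta)$ and polarization, the $\rho_i$ are anticommuting involutions. Moreover $\rho_i\theta t=[\theta t,[t,x_i]]=-x_i$, so $\rho_i\rho_jx_j=x_i$. For $i\neq j$, Lemma~\ref{brackets}(i) gives
\[
Z_{ij}:=\tfrac12[\hat e_i,\hat e_j]=[\theta e_j,e_i]\in\g k_0.
\]
This element acts on $\g g_{-\beta}\oplus\g g_\alpha$ as $\rho_i\rho_j$. Since $e_i,e_j\perp W$, it kills $W$ by Lemma~\ref{brackets}(iii).

For $y\in V_\beta$, equation \eqref{derivation} gives $[x_j,[Z_{ij},y]]=-[x_i,y]\in W$, so $[Z_{ij},y]\in V_\beta$ by \eqref{arrows}. For $x\in V_\alpha$ it then gives $[[Z_{ij},x],y]\in W$, so $[Z_{ij},x]\in V_\alpha$. Thus $\ad(Z_{ij})$ preserves $V_\alpha$ and $V_\beta$. Finally,
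\[
(\rho_i\rho_j)^2=-\id,\qquad\text{and}\qquad(\rho_1\rho_2)(\rho_2\rho_3)=\rho_1\rho_3\quad\text{if }d=4.
\]
The maps $\ad(Z_{ij})$ commute with $\theta$, so they satisfy the same relations on $\g g_\beta$. We obtain (b) with $Z=Z_{12}$ if $d=2$, and (c) with $\g l=\{Z_{12},Z_{23},Z_{13}\}$ if $d=4$.
\end{proof}

\section{Canonical extensions of CPC submanifolds}\label{extension}

In case (II), let $\g n'$ be the sum of the positive root spaces other than $\g g_\alpha,\g g_\beta,\g g_\delta$. Its roots are those with a positive coefficient on some simple root other than $\alpha,\beta$. Hence $\g n'$ is a subalgebra normalized by $\g g_0,\g g_{\pm\alpha},\g g_{\pm\beta},\g g_{\pm\delta}$, and
\begin{equation}\label{split}
\g t=(T_\alpha\oplus T_\beta\oplus\g g_\delta)\oplus\g n',\qquad L_\xi|_{\g n'}=\ad(\hat\xi)|_{\g n'}.
\end{equation}
In the language of \cite{BT13}, $P$ is the canonical extension of an orbit in a space of rank two. The last operator in \eqref{split} depends on $\xi$ but not on $V$, so we can study it in case (II)(i).

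\begin{proposition}\label{transitive}
In case {\rm(I)} with $\dim V\geq2$, and in case {\rm(II)(i)}, $P$ is a singular orbit of a cohomogeneity one action.
\end{proposition}

\begin{proof}
In case (I) let $\g m=\{Z\in\g k_0:[Z,V]\subseteq V\}$, which normalizes $\g s$. In case (II)(i) let $\g m=\g k_0\oplus(1+\theta)\g g_\delta$, so that $\g m\oplus\g s=\g g_{-\delta}\oplus\g g_0\oplus\g g_\delta\oplus\g n'$. In both cases $\g m\subseteq\g k$ and $\g m\oplus\g s$ is a subalgebra. The orbit through $o$ of the corresponding connected group has the same dimension as $P$. It thus contains $P$ as an open and closed subset, and equals $P$. So if $Q$ is the identity component of the closed group $\{g\in G:gP=P\}$, the Lie algebra of $Q\cap K$ contains $\g m$.

Fix a unit vector $x\in V_\alpha$. For $u\in V_\alpha\ominus\R x$, Lemma~\ref{brackets}(i),(iii) shows that $[\theta x,u]\in\g m$ and $[[\theta x,u],\hat x]=|\alpha|^2\hat u$. In case (II)(i), for $y\in\g g_\beta$ we also have $[\hat x,\hat y]=(1+\theta)[x,y]\in\g m$, and $[\hat x,[\hat x,\hat y]]=\hat y$ by Lemma~\ref{swap}. Therefore $[\g m,\hat x]=\hat V\ominus\R\hat x$. The orbit of $\hat x$ under the compact group $Q\cap K$ is thus open and closed in a connected sphere of $\hat V$. It follows that $Q$ is transitive on the unit normal bundle of $P$, and so on the tubes around $P$.
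\end{proof}

\begin{corollary}\label{sufficient}
In cases {\rm(I)} and {\rm(II)}, $P$ is CPC.
\end{corollary}

\begin{proof}
There is nothing to prove if $V=0$. If $V=\R x$, the involution of $\g t$ that acts on the root vectors of height $k$ by $(-1)^k$ conjugates $L_x$ to $L_{-x}$. The rest of (I), and (II)(i), follow from Proposition~\ref{transitive}.

In case (II)(i) we have $\g t=\g g_\delta\oplus\g n'$ and $L_\xi\g g_\delta=0$. Since this orbit is CPC, the spectrum of $\ad(\hat\xi)|_{\g n'}$ depends only on $|\xi|$ for all $\xi\in\g g_\alpha\oplus\g g_\beta$. Case (II)(ii) now follows from \eqref{split} and Propositions~\ref{ranktwo} and~\ref{algebra}.
\end{proof}

\section{The classification}\label{classification}

Throughout this section we assume that \emph{all operators $L_\xi$ with $0\neq\xi\in V$ have the same rank}. This is certainly true if $P$ is CPC.

\begin{lemma}\label{kernel}
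If $0\neq\xi\in V$ and $u,v\in\ker L_\xi$, then $\langle L_\eta u,v\rangle=0$ for all $\eta\in V$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_r$ be an orthonormal eigenbasis of the image of $L_\xi$, with eigenvalues $a_1,\dots,a_r\neq0$. The form $\langle L_{\xi+s\eta}\,\cdot\,,\cdot\,\rangle$ has rank at most $r$ for every $s\in\R$. Its matrix on $(w_1,\dots,w_r,u)\times(w_1,\dots,w_r,v)$ is therefore singular. But the determinant of this matrix is $s\,a_1\cdots a_r\langle L_\eta u,v\rangle+O(s^2)$.
\end{proof}

\begin{proposition}\label{adjacent}
If $\alpha,\beta\in\psi$ are adjacent, then $|\alpha|=|\beta|$ and $\dim V_\alpha=\dim V_\beta=\dim[V_\alpha,V_\beta]$.
\end{proposition}

\begin{proof}
We may assume $|\alpha|\geq|\beta|$. Neither $\beta-\alpha$ nor $2\beta$ is a root, so neither are their images $2\alpha+\beta$ and $2\alpha+2\beta$ under $s_\alpha$. Let $x\in V_\alpha$ and $y\in V_\beta$ be unit vectors. By Lemma~\ref{brackets}(ii), $[\theta x,[x,V_\beta]]\subseteq V_\beta$. Together with \eqref{self}, these facts give
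\begin{equation}\label{inkernel}
T_\alpha\oplus[x,V_\beta]\oplus\g g_{\alpha+2\beta}\subseteq\ker L_x.
\end{equation}

Apply Lemma~\ref{kernel} to $u=[y,x]$ and $v=[y,u]$. We get $|v|^2=\langle L_yu,v\rangle=0$. As $[\theta y,u]=\langle\alpha,\beta\rangle x\neq0$, equation \eqref{norm} forces $\langle\beta,\alpha+\beta\rangle>0$. So the negative integer $2\langle\alpha,\beta\rangle/|\beta|^2$ equals $-1$, and $|\alpha|=|\beta|$.

Now apply Lemma~\ref{kernel} to the first two summands in \eqref{inkernel}. We get $[y,T_\alpha]\perp[x,V_\beta]$, and so $[x,V_\beta]\subseteq[y,V_\alpha]$ by Lemma~\ref{swap}. As $x$ is arbitrary, $[V_\alpha,V_\beta]=[y,V_\alpha]$ has the dimension of $V_\alpha$. By symmetry it also has the dimension of $V_\beta$.
\end{proof}

\begin{proposition}\label{orthogonal}
Any two distinct roots $\alpha,\beta\in\psi$ are adjacent.
\end{proposition}

\begin{proof}
Suppose not. Then neither $\beta-\alpha$ nor $\alpha+\beta=s_\alpha(\beta-\alpha)$ is a root. Let $\gamma$ be the sum of the simple roots lying strictly between $\alpha$ and $\beta$ in the Dynkin diagram. It is a root with $\langle\gamma,\alpha\rangle<0$ and $\langle\gamma,\beta\rangle<0$. Choose non-zero vectors $x\in V_\alpha$ and $y\in V_\beta$.

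If $\gamma\notin\psi$, the space $F=\bigoplus_{i,j\geq0}\g g_{\gamma+i\alpha+j\beta}$ lies in $\g t$. It is invariant under $\ad(\hat x)$ and $\ad(\hat y)$, which therefore agree on $F$ with $L_x$ and $L_y$. These maps commute, because $[\hat x,\hat y]=0$, and $L_x\g g_\gamma\neq0$ by \eqref{norm}. So there is a unit vector $u\in F$ with $L_xu=au$, $L_yu=bu$ and $a\neq0$. Then $u\in\ker L_{bx-ay}$ and $\langle L_xu,u\rangle\neq0$, contrary to Lemma~\ref{kernel}.

If $\gamma\in\psi$, then $\alpha,\gamma,\beta$ have equal length by Proposition~\ref{adjacent}. Take $0\neq z\in V_\gamma$ and put $u=[z,x]$ and $v=[y,u]$. Both are non-zero by \eqref{norm}. We have $L_zu=0$ by \eqref{inkernel} for the pair $\gamma,\alpha$. Also $L_zv=0$, because $\alpha+\beta$ and $\alpha+\beta+2\gamma=s_\gamma(\alpha+\beta)$ are not roots. But $\langle L_yu,v\rangle=|v|^2\neq0$, again contrary to Lemma~\ref{kernel}.
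\end{proof}

A tree contains no triangle, so $\psi$ has at most two elements. If it has at most one, we are in case (I). If it has two, we are in case (II) by Propositions~\ref{orthogonal}, \ref{adjacent} and~\ref{algebra}. With Corollary~\ref{sufficient}, this proves the first assertion of the Main Theorem, and also the following.

\begin{corollary}
The orbit $P$ is CPC if and only if its shape operators with respect to all non-zero normal vectors have the same rank.
\end{corollary}

\section{Description of the examples}\label{description}

A singular orbit of a cohomogeneity one action is CPC and has codimension at least two. In view of Proposition~\ref{transitive}, only case (II)(ii) remains to be decided. We use the commutation condition that appears in the definition of curvature-adapted submanifolds \cite{BV92}.

\begin{proposition}
In case {\rm(II)(ii)}, $P$ is not a singular orbit of a cohomogeneity one action.
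\end{proposition}

\begin{proof}
For $\xi\in V$, extend $\Ss_{\hat\xi}$ to $\g p$ by zero on $\hat V$, and let $R_\xi=\ad(\hat\xi)^2|_{\g p}$. Up to sign, $R_\xi$ is the Jacobi operator of $M$ in the direction $\hat\xi$. Both operators are natural under isometries that fix $o$ and preserve $P$. If $P$ were a singular orbit of a cohomogeneity one action, they would therefore commute either for all $\xi\neq0$ or for none. Let $x\in V_\alpha$ and $y\in V_\beta$ be unit vectors. We show that they commute for $\xi=x$ but not for $\xi=x+y$.

Consider the orthogonal decomposition
\[
\g p=(\g a\oplus\hat{\g g}_\alpha)\oplus(\hat{\g g}_\beta\oplus\hat{\g g}_\delta)\oplus\widehat{\g n'}.
\]
By Lemma~\ref{swap} and \eqref{split}, the self-adjoint operators $\Ss_{\hat x}$ and $R_x$ preserve the last two summands, hence all three. We have $\Ss_{\hat x}=0$ on the first, $R_x=\id$ on the second, and $R_x=\Ss_{\hat x}^2$ on the third. So they commute.

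Now let $\xi=x+y$. By Proposition~\ref{algebra}, condition \eqref{dim} holds, and $E\neq0$ since $V\neq\g g_\alpha\oplus\g g_\beta$. Take $0\neq e\in E$ and put
\[
u=[\hat\xi,e]=-[\theta\xi,e]\in T_\alpha\oplus T_\beta,\qquad Z=-[\theta\xi,u]\in\g k_0.
\]
Proposition~\ref{ranktwo} gives $[\xi,u]=L_\xi^2e=2e$. Thus $u\neq0$ and $[\hat\xi,u]=2e+Z$. Since $[\theta\xi,\xi]=H_\alpha+H_\beta$ acts as the identity on $\g g_\alpha\oplus\g g_\beta$, the Jacobi identity yields
\[
[\xi,Z]=[[\theta\xi,\xi],u]-[\theta\xi,[\xi,u]]=3u.
\]
Hence $\ad(\hat\xi)^2e=2e+Z$ and $\ad(\hat\xi)^2u=2u+3\hat u$. Applying $1-\theta$, we obtain $R_\xi\hat e=2\hat e$ and $R_\xi\hat u=8\hat u$. As $\Ss_{\hat\xi}\hat e=\hat u\neq0$, the operators $\Ss_{\hat\xi}$ and $R_\xi$ do not commute.
\end{proof}

The Main Theorem is now proved.

\end{document}
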